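\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\len}{\operatorname{len}}

\begin{document}
\title{Unfolding Fine Meshes of Smooth Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for any smooth closed surface in $\mathbb R^3$, every sufficiently fine mesh of it by well-shaped triangles of comparable size can be cut and laid flat in one piece without overlap. The genus is arbitrary, the mesh need be neither convex nor orthogonal, and it is not modified in any way; cuts may cross faces. To our knowledge this is the first such guarantee for meshes of arbitrary smooth shapes. The construction winds a bundle of thin ribbons many times around a closed geodesic, so that a tiny amount of positive curvature spreads them far apart in the plane.
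\end{abstract}

\section{Introduction}
To \emph{unfold} a polyhedron is to cut its surface so that what remains is connected and lies flat in the plane without overlap. If the cuts must follow edges, this can be impossible for nonconvex polyhedra~\cite{BDE} and, as was recently discovered, even for convex ones (see~\cite{DO26}). If the cuts may cross faces, one speaks of a \emph{general unfolding}. Every convex polyhedron has one~\cite{SS,AO}. The central question about general unfoldings is how far this extends beyond convexity~\cite[Open Problem~22.3]{DO07},~\cite{OR19}.

Most of the positive answers concern orthogonal polyhedra. Damian, Flatland and O'Rourke~\cite{DFO} unfolded all those of genus zero by winding a thin strip around their slabs. The number of cuts was reduced in~\cite{DDF,CY}, and Damian, Demaine, Flatland and O'Rourke~\cite{DDFO} reached genus two. These algorithms depend on right angles, which make every band around a slab unroll to a straight strip. Already in~\cite{DFO} it is remarked that the technique seems hard to apply to other polyhedra.

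Little is known without right angles. Akitaya et al.~\cite{ABD} study doubly covered stars, and record that nearly flat polyhedra can be unfolded. Every triangulated surface can be laid out in the plane if faces are allowed to hang together at single vertices~\cite{DEE}. The polyhedra that people try to unfold in practice are usually meshes of curved shapes. For these there are heuristics, which may return several pieces~\cite{TWS} or alter the mesh~\cite{BSF}.

In this paper we show that such meshes always have a general unfolding once they are fine enough (Theorem~\ref{thm:main}). The underlying smooth surface is arbitrary, and the mesh only has to satisfy the usual regularity conditions of numerical analysis. Wherever the surface is saddle-shaped, a fixed fraction of the vertices have negative curvature, so these polyhedra are far from convex.

Several ingredients have predecessors. Thin spiraling strands joined at a root come from~\cite{DFO,DDFO}, and reaching every point along a shortest path is the idea of the source unfolding~\cite{SS}. That a cut opens without overlap when its directions span less than a right angle is the principle behind O'Rourke's unfolding of nearly flat caps~\cite{OR18}. The estimates in Lemmas~\ref{lem:mesh} and~\ref{lem:loop} belong to the convergence theory of polyhedral metrics~\cite{CMS,HPW,BG}; we prove the forms we need.

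\subsection{Notation and Definitions}
Let $S\subset\mathbb R^3$ be a compact connected $C^\infty$ surface without boundary. Let $K$ be its Gaussian curvature and $\pr$ the nearest-point projection onto $S$. Fix $\mu>0$. An \emph{$h$-mesh} of $S$ is a closed polyhedral surface $P$ with triangular faces such that
\begin{itemize}
\item[(M1)] $\pr$ maps $P$ homeomorphically onto $S$;
\item[(M2)] every vertex is within distance $h^2/\mu$ of $S$;
\item[(M3)] every face has diameter at most $h$ and area at least $\mu h^2$.
\end{itemize}
Thus inscribed, shape-regular, quasi-uniform triangulations qualify. It is standard that they exist for arbitrarily small $h$ once $\mu$ is small. We identify $P$ with $S$ by $\pr$, and write ``on $P$'' or ``on $S$'' to say which metric is meant. The word \emph{vertex} is reserved for vertices of $P$. The \emph{curvature} $\kappa(v)$ of a vertex is $2\pi$ minus the sum of its face angles.

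A disk on $P$ with no vertex in its interior has an orientation-preserving, locally isometric map to the plane, unique up to rigid motion, called its \emph{development}. Paths are developed in the same way. An \emph{unfolding} of $P$ is a finite union of segments whose complement is connected and has an injective, locally isometric map to the plane.

In \emph{Fermi coordinates} along a geodesic of $S$, the coordinate $x$ is arc length along the geodesic and $y$ is signed distance to its left. The lines $x=\text{const}$ are geodesics, and the metric is $dy^2+G^2dx^2$ with $G=1-\frac12K(x,0)y^2+O(|y|^3)$. Along a path of length $\ell$ in the strip $|y|\le w$, the coordinate directions deviate from a parallel frame by at most $Cw\ell$.

The letters $C$ and $c$ denote positive constants that depend only on $S$ and $\mu$. We always assume $h$ small. The symbols $O$, $o$ and $\Omega$ refer to $h\to0$, uniformly over all $h$-meshes, and may depend on anything chosen before $h$.

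\section{Overview of the Unfolding}
We divide $S$ into a fixed number of thin geodesic triangles and copy them onto $P$. Each contains many vertices. A single zigzag cut through all of these splits the triangle into two interlocking \emph{pieces}, each of which develops without overlap. It remains to connect the pieces in such a way that they land far from one another.

For this we give each piece its own \emph{ribbon}, a strip so thin that it contains no vertex. The ribbons start out glued side by side in a place where $K>0$. There they are parted by cuts through vertices of positive curvature, so that in the plane they diverge at very small angles. They then travel together to a closed geodesic and wind around it many times. This carries them a great distance in the plane, almost along a straight line, and turns the small angles into large gaps. Finally each ribbon follows a shortest path to its piece. The spiral blocks passage across the geodesic, so we use two bundles of ribbons, one leaving on each side.

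The construction rests on a comparison of two angles. Neighboring ribbons diverge at an angle of order $h^{11/10}$. One turn around the geodesic bends the whole bundle, but we can arrange that it does so by only $O(h^{4/3})$. After $h^{-6/5}$ turns, the bundle is therefore still nearly straight, while the gaps between its ribbons are of order $h^{-1/10}$. This is more than the size of any piece.

\section{Unfolding Fine Meshes}

\subsection{Comparing the Mesh with the Surface}
Call a piecewise smooth path \emph{tame} if it misses the vertices and its direction, read in normal coordinates, varies by less than $\pi/2$ on every subpath of length at most $h$.

\begin{lemma}\label{lem:mesh}
\begin{itemize}
\item[(a)] On each face, $\pr$ changes lengths by a factor $1\pm Ch^2$ and angles by at most $Ch^2$. Vertices are at least $\mu h$ apart on $S$, and $|\kappa(v)|\le Ch^2$.
\item[(b)] Along a tame path of length $\ell$, parallel transport on $P$ and on $S$ differ by an angle of at most $Ch(\ell+h)$.
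\item[(c)] If $K>0$ on a compact set $E\subset S$, then every point of $E$ is within $O(h)$ of a vertex of curvature $\Omega(h^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) and (b) all implied constants depend only on $S$ and $\mu$. Work within distance $O(h)$ of a point of $S$ with tangent plane $\Pi$. There $S$ is a graph over $\Pi$ of height $O(h^2)$ and slope $O(h)$. The vertices have height $O(h^2)$ by (M2), and every altitude of a face is at least $2\mu h$ by (M3). So the faces also have slope $O(h)$. Hence orthogonal projection to $\Pi$ distorts both $S$ and the faces by $O(h^2)$. Moreover, a unit vector in a face and its image under $d\pr$ have projections that differ by $O(h^2)$.

(a) The first claim follows, and the bound on altitudes gives the second. Boundedly many face angles meet at a vertex, and their images on $S$ sum to $2\pi$. This gives the third.

(b) It suffices to prove the bound $O(h^2)$ for a subpath of length at most $h$. On $S$, the projection to $\Pi$ of a parallel vector turns by $O(h^2)$, because the Christoffel symbols are $O(h)$. On $P$, the projection is constant within a face. It turns by $O(h^2)$ at each edge, because transport preserves the angle with the edge. This proves the bound for a short polygonal path with boundedly many segments, each inside a face. Choose such a path with the same endpoints as our subpath. The subpath is monotone in some direction, so the loop formed by the two winds a bounded number of times around boundedly many vertices. By (a), their transports on $P$ differ by $O(h^2)$.

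(c) Let $K\ge K_0>0$ on $E$. Around the given point take a coordinate square of side $Mh$, moved slightly so that its sides miss the vertices. Its holonomy on $S$ is $\int K\ge K_0M^2h^2/2$, and its holonomy on $P$ is the sum of the curvatures inside it. By (b), these small angles differ by at most $CMh^2$. For a large constant $M$ the sum is therefore at least $K_0M^2h^2/4$, and it has at most $CM^2$ terms.
\end{proof}

\subsection{A Nearly Straight Loop}
By Lemma~\ref{lem:mesh}(b), a closed geodesic of $S$ turns through a total angle $O(h)$ on $P$. This is too much for our purpose, but a nearby curve does better.

\begin{lemma}\label{lem:loop}
Let $\gamma$ be a simple closed geodesic of $S$, with Fermi coordinates $(x,y)$. There is a closed curve $y=g(x)$ that misses the vertices, satisfies $|g|+|g'|\le2h^{2/3}$, and has total turning $O(h^{4/3})$ on $P$.
\end{lemma}
\begin{proof}
Let $c_y$ be the closed curve at height $y$, and $\Theta(y)$ its total turning on $P$, left turns counting as positive. Choose $b\in[\frac12h^{2/3},h^{2/3}]$ so that $c_b$ and $c_{-b}$ miss the vertices. We estimate the mean of $\Theta$ over $[-b,b]$.

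On each face, let $(E_1,E_2)$ be the positive frame that is orthonormal on $P$ and has $E_1$ in the direction of $\partial_x$. Let $(\alpha,\beta)$ be the dual coframe and $\omega=\langle\nabla E_1,E_2\rangle$, so that $d\alpha=\omega\wedge\beta$. The form $\omega$ is bounded, since $\pr$ has uniformly bounded derivatives on the faces. By Lemma~\ref{lem:mesh}(a), $\beta=(1+O(h^2))\,dy$. For almost every $y$, the curve $c_y$ crosses the edges transversally, and $\Theta(y)$ is $\oint_{c_y}\omega$ plus the sum $T(y)$ of its turning angles at the crossings.

Consider an edge with unit tangent $e$. Let $\varphi_L$ and $\varphi_R$ be the angles from $e$ to $E_1$ in the faces to its left and right. They differ by $O(h^2)$. In each face $\alpha(e)=\cos\varphi$ and $\beta(e)=-\sin\varphi$, so
\[
\alpha_L(e)-\alpha_R(e)=(\varphi_L-\varphi_R)\,dy(e)+O(h^4).
\]
Where $dy(e)>0$, the curve $c_y$ crosses from left to right and turns by $\varphi_R-\varphi_L$. Where $dy(e)<0$, it turns by $\varphi_L-\varphi_R$. The edges in the band $|y|\le b$ have total length $O(b/h)$. Applying Stokes' theorem to the part of each face in the band and summing, we get
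\[
\int\omega\wedge\beta=\len(c_{-b})-\len(c_b)-\int_{-b}^bT(y)\,dy+O(h^3b).
\]
The left side is $\int_{-b}^b\oint_{c_y}\omega\,dy+O(h^2b)$. By the expansion of $G$ and Lemma~\ref{lem:mesh}(a), the two lengths differ by $O(b^3+h^2)=O(h^2)$. Hence $\int_{-b}^b\Theta=O(h^2)$, and the mean of $\Theta$ is $O(h^{4/3})$.

If $\Theta$ never changes sign, then some $c_y$ is the required curve. Otherwise move the curve from a height where $\Theta$ is positive to one where it is negative, crossing one vertex at a time. (Vertices of equal height are separated by an arbitrarily small perturbation of the curve.) By the Gauss--Bonnet theorem, each crossing changes the turning by $O(h^2)$, and nothing else changes it. So at some moment the turning is $O(h^2)$.
\end{proof}

\subsection{Splitting a Thin Triangle}
Let $\delta\le1/8$ be small compared with the injectivity radius of $S$, and let $w\le\delta/2$ be small. A \emph{$w$-thin triangle} is a geodesic triangle on $S$ of diameter at most $\delta$ whose angle at one corner, the \emph{apex}, is at most $w$. Take Fermi coordinates along a side through the apex, with the apex at the origin. The triangle then lies in the wedge $|y|\le2wx$ of the rectangle
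\[
R=\{|x|\le4\delta,\ |y|\le w\}.
\]
We write points of $R$ as vectors in these coordinates.

\begin{lemma}\label{lem:split}
Fix a $w$-thin triangle. Let $\Delta$ be a polygonal disk on $P$ bounded by three paths that differ from its sides by $o(1)$ in position and direction, and that meet at points other than vertices. For small $h$, a polygonal cut starting at the apex divides $\Delta$ into two disks with no vertex in their interiors. Each of the two closed disks has a development $F$, taking the $x$-direction at the apex to $(1,0)$, such that
\begin{equation}\label{eq:dist}
|F(p)-F(q)-(p-q)|\le Cw\,|p-q|\qquad\text{for all of its points }p,q.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Separating the vertices.} Choose $s_0=x+y$ or $s_0=x-y$ so that the level lines of $s_0$ make an angle of at least $40^\circ$ with all three sides. This is possible because two sides are nearly horizontal, and the direction of the third varies by only $Cw+o(1)$.

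Divide the range of $s_0$ into intervals of length $\lambda h$, for a small constant $\lambda$. At most $Cw/h$ vertices of $R$ have their value in any one interval. Give these vertices new values, equally spaced in the middle half of that interval. The vertices have disjoint neighborhoods of radius $ch$, so we can realize the new values by adding a smooth bump to $s_0$ in each neighborhood. If $\lambda$ is small enough, the resulting function $s$ satisfies $|\nabla s-\nabla s_0|\le1/100$. Thus $(s,y)$ are bi-Lipschitz coordinates, and the values of $s$ at distinct vertices of $R$ differ by at least
\[
\sigma=ch^2/w .
\]

\emph{The cut.} In the coordinates $(s,y)$, the disk $\Delta$ is the region $f_-(s)\le y\le f_+(s)$ between two $2$-Lipschitz graphs over an interval $I$. The apex lies over the left end of $I$. Cut along the graph of $(1-\rho)f_-+\rho f_+$, where $\rho\colon I\to(0,1)$ is piecewise linear. We choose $\rho$ so that the graph passes through every interior vertex, interpolating linearly between these values and keeping $\rho$ constant beyond the first and last. Then $|\rho'|\le1/\sigma$, so the graph has slope at most $2+2w/\sigma$. Replace it by a fine inscribed polygonal path through the same vertices. Each of the two resulting disks $Z$ lies between two $B$-Lipschitz graphs, where $B=4w/\sigma$.

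\emph{The development.} Fix $Z$, and let $R'=\{s\in I,\ |y|\le w\}\subset R$. Each vertex of $R'$ lies on or above the upper graph of $Z$, or on or below the lower one. Slit $R'$ from each vertex along its level curve of $s$, directed away from $Z$. The slit rectangle is simply connected and flat, so it has a development $F$.

Any point of $R'$ is joined to the apex by a segment in the coordinates $(s,y)$. Such a segment is tame unless it hits a vertex, and it crosses each slit at most once. Crossing the slit of $v$ rotates $dF$ by $\pm\kappa(v)$. There are at most $Cw/h^2$ vertices in $R'$, so these rotations total at most $Cw$. By Lemma~\ref{lem:mesh}(a,b) and the properties of Fermi coordinates, it follows that $|dF-\mathrm{Id}|\le Cw$ off the slits, in the coordinates $(x,y)$.

Now let $p,q\in Z$, and put $D=|s(p)-s(q)|\le C|p-q|$. Join $p$ to $q$ by a segment in the coordinates $(s,y)$. Integrating $dF$ along it gives $q-p$ up to an error $Cw|p-q|$, so it remains to bound the jumps of $F$ at the slits.

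Suppose the segment crosses the slit of $v$ at $z$, and say the slit goes up. The jump there is at most $Ch^2(y(z)-y(v))$. Both $p$ and $q$ lie on or below a $B$-Lipschitz graph that passes through or below $v$. Hence $y(z)-y(v)\le\min(BD,2w)$. At most $1+D/\sigma$ slits are crossed. Using the bound $BD$ for one of them and $2w$ for the others, the jumps total at most
\[
Ch^2\,(BD+2wD/\sigma)\le Cw^2D .
\]
This proves~\eqref{eq:dist}.
\end{proof}

\subsection{Tethers and Cells}
Everything in this section takes place on $S$ and is independent of $h$. We use two classical facts. Every smooth Riemannian $2$-sphere has a simple closed geodesic (Lyusternik and Schnirelmann; see~\cite{Gra}). Every closed orientable Riemannian surface of positive genus has a nonseparating simple closed geodesic~\cite{FHS}.

Let $\gamma$ be such a geodesic. Call its direction \emph{east}, its left side \emph{north}, and its right side \emph{south}. Cutting along $\gamma$ gives a surface $S'$ with a northern boundary curve $\gamma_1$ and a southern one $\gamma_2$. Let $d_i$ be the distance from $\gamma_i$ in $S'$, and for constants $k_1,k_2$ put
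\[
d=\min(d_1-k_1,\ d_2-k_2).
\]
A \emph{tether} to an interior point $p$ is a shortest path in $S'$ from $\gamma_i$ to $p$, where $i$ attains the minimum at $p$. Since the boundary is geodesic, a tether is a geodesic. It meets the boundary only at its starting point, its \emph{foot}, and does so at a right angle.

\begin{lemma}\label{lem:tether}
Two tethers with different endpoints are either disjoint in $S'$ or nested. The constants $k_i$ can be chosen so that there are tethers $\tau_1$ from $\gamma_1$ and $\tau_2$ from $\gamma_2$, ending at distinct points $o_1$ and $o_2$ where $K>0$.
\end{lemma}
\begin{proof}
The function $d$ is $1$-Lipschitz and increases at unit rate along a tether, so initial parts of tethers are tethers. Suppose one tether meets another at an interior point of the latter. Following the first to that point and then the second gives a tether, which cannot have a corner. So the two are nested. Two tethers with the same foot are nested as well.

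If $S$ is a sphere, take $k_1=k_2=0$. Each component of $S'$ is a disk of total curvature $2\pi$, so it contains an interior point with $K>0$. Otherwise $S'$ is connected. Like every closed surface in $\mathbb R^3$, $S$ has a nonempty open set where $K>0$. Choose a point $o\notin\gamma$ in it, and put $k_i=d_i(o)$. Then $o$ has a tether from each $\gamma_i$. Stop both just short of $o$.
\end{proof}

Triangulate $S$ by convex geodesic triangles of diameter at most $\delta$, so that $\gamma$ is a union of sides and $o_1,o_2$ are corners. Draw one tether to each corner not on $\gamma$, including $\tau_1$ and $\tau_2$. From now on, ``tether'' means one of these. They cross the triangles in noncrossing chords, and so divide them into convex geodesic polygons, the \emph{cells}. Every corner of a cell lies on $\gamma$ or on a tether.

Let $a$ be a point on a tether, at distance $\ell$ along it from the foot. The \emph{route} to $a$ arrives along $\gamma$ and turns right onto the tether. Thus it travels east on $\gamma_2$ and west on $\gamma_1$. We also allow $a$ to lie on $\gamma_i$, with $\ell=0$. The \emph{planar model} of the route is the negative horizontal axis followed by the segment from the origin to $(0,-\ell)$. Parallel transport identifies directions at $a$ with directions at $(0,-\ell)$.

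If $a$ is on the boundary of a cell $Q$, the directions of $Q$ at $a$ span a closed circular sector of radius $\delta$ centered at $(0,-\ell)$. Call $a$ \emph{safe} for $Q$ if this sector meets the planar model only at its center.

\begin{lemma}\label{lem:safe}
If $\delta$ is small enough, every cell has a safe point.
\end{lemma}
\begin{proof}
Suppose first that some tether meets $Q$ at distance at least $3\delta$ from its foot. Let $a$ be its first point in $Q$. Then $\ell\ge2\delta$, so the sector misses the horizontal axis. The tether lies outside $Q$ just before $a$, so the sector does not contain the direction back along the tether. Hence $a$ is safe.

Otherwise $Q$ lies within $4\delta$ of one boundary curve, say $\gamma_2$. In Fermi coordinates along $\gamma$, each corner of $Q$ is on $\gamma_2$ or is reached by a tether along a line $x=\text{const}$. Let $a$ be a corner with least $x$, and among those the nearest to $\gamma$. The line $x=x(a)$ is a geodesic, so $x\ge x(a)$ on $Q$. The sector therefore lies in the closed right half-plane. If $\ell>0$, it does not contain the direction back along the tether, since $Q$ would then have a corner with the same $x$ nearer to $\gamma$. Again $a$ is safe.
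\end{proof}

Fix such a $\delta$, and a safe point in each cell. There are finitely many cells, so safety has a margin $\eta>0$. That is, each sector still meets its route only at its center after the following changes: its radius and its angle on each side grow by $\eta$, and the directions of the route and the length $\ell$, if positive, vary by at most $\eta$. Indeed, near the center the route stays in a narrow cone outside the sector, far along the axis it stays away from the sector, and the remaining part is compact.

Now choose $w$ so small that $Cw<\min(\eta,1)/10$ for the constant $C\ge2$ of~\eqref{eq:dist}. Divide each cell into $w$-thin triangles by geodesics from its safe point, which becomes their apex. Let $\Gamma$ be the graph formed by the sides of all these triangles. It contains $\gamma$ and the tethers.

\subsection{The Unfolding Procedure}
Put
\[
\zeta=h^{1/20},\qquad m=\lceil h^{-6/5}\rceil .
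\]

\subsubsection{Drawing the Graph on the Mesh}
We make three changes to $\Gamma$.
\begin{enumerate}
\item Replace $\gamma$ by the curve of Lemma~\ref{lem:loop}.
\item Replace each $\tau_i$ by a geodesic of the same length that meets the new $\gamma$ at angle $\pi/2-\zeta$. Tilt it so that, traversed from north to south, it heads slightly east.
\item On each tilted $\tau_i$, take a segment of fixed length that lies inside an edge of $\Gamma$ and on which $K>0$. Mark points on it at spacing $h^{9/10}$. By Lemma~\ref{lem:mesh}(c), choose a vertex of curvature $\Omega(h^2)$ within $O(h)$ of each mark. Reroute the segment as a broken geodesic through these \emph{hub vertices}. This changes its direction by $O(h^{1/10})$.
\end{enumerate}
Each change is $o(1)$ in position and direction. So the other edges can be adjusted by $o(1)$ to give an embedded graph of the same structure. After a further arbitrarily small change, the graph is polygonal on $P$ and contains no vertices except the hub vertices. We keep the names $\gamma$, $\tau_i$, $o_i$, tether and apex for the new copies.

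Split every triangle by Lemma~\ref{lem:split}. The resulting disks are the \emph{pieces}. Their number does not depend on $h$. A piece is \emph{southern} if the route to its apex comes from $\gamma_2$, and \emph{northern} otherwise.

\subsubsection{The Ribbons}
The \emph{main walk} starts at $o_1$ and follows $\tau_1$ to $\gamma$. It goes east around $\gamma$ for $m$ full turns, continues to the foot of $\tau_2$, and follows $\tau_2$ to $o_2$. Its part before $\tau_2$ is the \emph{trunk}.

To order the southern pieces, regard the tethers from $\gamma_2$ as walls. Start at the tip of the longest tether containing $\tau_2$ and follow its east side to $\gamma$. Continue east around $\gamma$, detouring around each tether, and return to the start along the west side of the first tether. This tour passes each southern piece once at its apex. Number the pieces $Z_1,\dots,Z_N$ in this order.

Walk $j$ follows the trunk and then a \emph{tail}. The tail goes east for at most one more turn and then along a tether, if needed, to the apex of $Z_j$. For a piece on the west side of the first tether, it makes the full turn. The walks of the northern pieces are defined symmetrically: they start at $o_2$ and run along the main walk backward.

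Let $U$ be a polygonal regular neighborhood, of width $r$, of the union of all the walks. Here $r$ is chosen after $P$, and is so small that $U$ contains no vertices except the hub vertices. Divide $U$ lengthwise into lanes, one for each passage of a walk along an edge. The lanes of one walk form its \emph{ribbon}.

We arrange the lanes as follows. Ribbon $0$, that of the main walk, spirals across the neighborhood of $\gamma$ from north to south. Ribbons $1,\dots,N$ run in this order on its left, and the northern ribbons run on its right. When ribbon $0$ turns right onto $\tau_2$, ribbons $1,\dots,N$ find themselves on the south side of the spiral, with ribbon $1$ outermost. They leave to the right in the order of the tour. The northern ribbons do the same at the other end. Thus no two ribbons cross. At the nodes of the graph, any leftover part of $U$ is given to an adjacent lane.

Divide the hub vertices on $\tau_1$ into $N$ consecutive blocks of nearly equal size, numbered from $o_1$. (If $N=0$, these hub vertices are not needed and we omit them.) Each block has total curvature
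\begin{equation}\label{eq:block}
\Omega(h^{-9/10})\cdot\Omega(h^2)=\Omega(h^{11/10}),
\end{equation}
and all the blocks together have curvature $O(h^{11/10})$. Place the lanes so that the vertices of block $j$ lie on the line between ribbons $j-1$ and $j$. Let this line leave each of them along a straight segment whose length does not depend on $r$. Do the same on $\tau_2$ for the northern ribbons.

Now remove $U$ from the pieces, and cut along all boundaries of ribbons and pieces, with two exceptions.
\begin{itemize}
\item Ribbons $j-1$ and $j$ stay joined from their start up to the first vertex of block $j$, which we call their \emph{fork}. The same holds for the northern ribbons.
\item The end of each ribbon stays joined to its piece along a short arc near the apex.
\end{itemize}
What remains consists of disks joined along arcs in the pattern of a tree, so it is a disk. Every vertex lies on a cut. Hence this disk has a development, and we must show that the development is injective.

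\subsubsection{Ribbons of Zero Width}
We first treat the limit $r=0$. The \emph{skeleton} is the abstract tree consisting of the main walk and, branching off at each fork, the rest of the corresponding walk. Each closed piece is attached by its apex to the end of its walk. We develop the skeleton by letting each walk pass each hub vertex on the same side as its ribbon does.

\begin{lemma}\label{lem:skeleton}
For small $h$, the development of the skeleton is injective.
\end{lemma}
\begin{proof}
\emph{Directions.} Rotate the plane so that the main walk begins its first turn in direction $0$, which we again call east. By Lemma~\ref{lem:mesh}(b), its direction varies by $O(h^{2/3})$ during one turn. By Lemma~\ref{lem:loop}, the $m$ turns together rotate it by $O(mh^{4/3})=O(h^{2/15})$. On $\tau_1$ and $\tau_2$ its direction is $-\pi/2+\zeta+O(h^{1/10})$. Passing hub vertices on the other side changes directions by only $O(h^{11/10})$.

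Let $T_j$ be the developed trunk of walk $j$, for $0\le j\le N$, extended by a ray in its final direction. All directions of these curves, and of the main walk, lie in an interval
\[
[-\pi/2+\zeta-O(h^{1/10}),\ O(h^{1/10})].
\]
Since $h^{1/10}=o(\zeta)$, any two of them differ by less than $\pi/2$. Take an axis pointing southeast, with coordinate $u$ measured from the image of $o_1$, and measure \emph{height} toward the northeast. Each of the curves is then a graph over this axis, of slope at most $2$ in absolute value.

\emph{Trunks.} Walk $j$ passes to the left of the vertices of block $j$, and walk $j-1$ passes to their right. They pass all other hub vertices on the same side. So $T_j$ is obtained from $T_{j-1}$ by bending it to the left through the angle $\kappa(v)$ at each vertex $v$ of block $j$.

For $0\le\lambda\le1$, let $T^\lambda$ be obtained by bending through $\lambda\kappa(v)$ instead. Its directions obey the same bounds. Parametrize it by arc length $t$, with $v$ at $t_v$. As $\lambda$ increases, the point $T^\lambda(t)$ moves with a velocity whose component along the left normal is
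\[
\sum_{v:\ t_v<t}\kappa(v)\,\bigl\langle T^\lambda(t)-T^\lambda(t_v),\ (T^\lambda)'(t)\bigr\rangle .
\]
Every term is positive, because $\kappa(v)>0$ and any two directions differ by less than $\pi/2$. At fixed $u$, the height increases at least at this rate. So $T_j$ lies strictly above $T_{j-1}$ beyond their fork. Consequently any two of the trunks meet only in their common part of the skeleton.

When $u$ exceeds a constant, the tangent points nearly east, and so does the chord from any hub vertex on $\tau_1$. Each inner product is then at least $u$. By~\eqref{eq:block}, the gap in height between $T_{j-1}$ and $T_j$ is $\Omega(h^{11/10}u)$. The trunks end at $u=\Omega(m)$, where this gap is $\Omega(h^{-1/10})$.

\emph{Tails and pieces.} The tail of walk $j$ together with $Z_j$ develops to a set of diameter $O(1)$ containing the end of its trunk. The gaps there tend to infinity and the slopes are bounded. So this set misses every other southern trunk, tail and piece. It also misses the main walk, which stays within $O(1)$ of $T_0$.

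The part of walk $j$ along $\gamma$ and along its tether agrees with the planar model of its route up to $o(1)$, both in direction and in the length of the tether. In particular it does not meet itself. Its initial part along $\tau_1$ is at distance $\Omega(m)$ from the tail. By~\eqref{eq:dist} and the choice of $w$, the piece $Z_j$ develops injectively into the sector of its cell, enlarged by $\eta$. By the margin of safety, it meets walk $j$ only at the apex.

\emph{North and south.} Extend the main walk to a graph over the whole $u$-axis. At its end, use a ray parallel to that of $T_0$, and at its start, use the ray defined symmetrically by the northern walks. We have shown that the southern walks and pieces lie strictly above this graph, apart from what they share with the main walk. The northern ones are treated in the same way after rotating the plane by $\pi$, so they lie strictly below it. The two families are therefore disjoint.
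\end{proof}

\subsubsection{Completing the Unfolding}
\begin{lemma}\label{lem:thick}
If the skeleton develops injectively, then so does the cut surface, for all sufficiently small $r$.
\end{lemma}
\begin{proof}
Keep $P$ and the walks fixed. To each point of the cut surface assign a point of the skeleton: a point of a piece is assigned to itself, and a point of a ribbon to a nearby point of its walk. As $r\to0$, the developed positions of corresponding points differ by an amount tending uniformly to zero.

Suppose that for a sequence $r\to0$ there are distinct points $p_r,q_r$ with the same image. The skeleton is compact and develops injectively. So along a subsequence the points assigned to $p_r$ and $q_r$ converge to one and the same point $z$.

If $z$ lies in a piece and is not its apex, then eventually $p_r$ and $q_r$ both lie in that piece. This contradicts~\eqref{eq:dist}. Otherwise they eventually lie in a connected part of the cut surface contained in a small fixed disk of $P$ around $z$. If $z$ is not at a hub vertex, this disk is flat and develops injectively. If $z$ is at a hub vertex, the disk is a cone of angle less than $2\pi$, and the part in question avoids the straight cut leaving the vertex. Such a cone, slit along a radius, also develops injectively. In either case we have a contradiction.
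\end{proof}

\subsection{Order of the Choices}
The geodesic $\gamma$, the size $\delta$, the tethers and cells, and the margin $\eta$ depend only on $S$. The thinness $w$, and hence the graph $\Gamma$ and the number of pieces, depend only on $S$ and $\mu$. Each of the finitely many requirements that $h$ be small is uniform over all $h$-meshes. Only the width $r$ is chosen to suit the particular mesh. Lemmas~\ref{lem:skeleton} and~\ref{lem:thick} therefore give our result.

\begin{theorem}\label{thm:main}
Let $S\subset\mathbb R^3$ be a compact connected smooth surface without boundary, of any genus, and let $\mu>0$. There is $h_0>0$ such that, for every $h\le h_0$, every $h$-mesh of $S$ can be cut along finitely many segments into a single disk that unfolds to the plane without overlap.
\end{theorem}

\section{Conclusion}
Theorem~\ref{thm:main} shows that neither saddle vertices nor handles prevent a general unfolding, provided the polyhedron follows a smooth surface closely enough. It does not decide the question for arbitrary polyhedra, and it says nothing about unfolding orthogonal polyhedra along their grids. We have not estimated $h_0$, and the ribbons are far too thin to be cut from paper.

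The assumption that the faces have comparable sizes is used in two essential ways. It lets Lemma~\ref{lem:split} separate the vertices, and it ensures that the curvature collected at the hub vertices exceeds the turning of the loop in Lemma~\ref{lem:loop}. Strongly graded meshes would need a replacement for both steps. A further question is whether there is a universal $\varepsilon>0$ such that every closed polyhedron with $|\kappa(v)|\le\varepsilon$ at all vertices has a general unfolding.

\end{document}
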